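\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\allowdisplaybreaks

\def\T{{\mathbb T}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\la{\langle}
\def\ra{\rangle}
\def\les{\lesssim}

\begin{document}

\title[Fractal solutions and Schr\"odinger maps by averaging]
{Fractal solutions and Schr\"odinger maps on the torus: short proofs by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two principal theorems of Chousionis, Erdo\u gan and
Tzirakis on fractal solutions of dispersive PDE. The first part concerns the
dimension of the graph of the linear Schr\"odinger evolution. By averaging in time
we avoid Diophantine approximation and Besov spaces, and we treat the real part,
the imaginary part and the density together.

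The second part concerns the global well-posedness of the periodic Schr\"odinger
map equation in $H^s$, $s>\frac32$, for identity holonomy data. By averaging the
quotient of two frames in space we replace the coupled energy estimates with a
single identity. The same identity gives a Lipschitz flow for every $s\geq1$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we revisit the work of Chousionis, Erdo\u gan and Tzirakis
\cite{cet} on the Talbot effect. That work has two parts, each with a principal
theorem. We give simpler proofs of both, and the two proofs can be read
independently.

Berry and Klein \cite{bk} modeled the Talbot effect by the periodic linear
Schr\"odinger equation. Berry \cite{berry} predicted that for discontinuous data
the real part, the imaginary part and the density of the solution have graphs of
dimension $\frac32$ at typical times. The rigorous theory begins with Oskolkov
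\cite{osk}, Kapitanski and Rodnianski \cite{kr}, and Rodnianski \cite{rod}. We
recall the result of the first part of \cite{cet}.

\medskip\noindent
{\bf Theorem A.} \cite[Theorems 3.1 and 3.10]{cet}
{\it Let $g:\T\to\C$ have bounded variation and let $u=e^{it\partial_{xx}}g$. For
almost every $t$, $u$ is continuous in $x$ and the following hold.\\
i) If $r_0\in[\frac12,\frac34)$ and $g\notin H^r$ for all $r>r_0$, then the graphs
of $\Re u$ and $\Im u$ both have upper Minkowski dimension in
$[\frac52-2r_0,\frac32]$.\\
ii) If $g$ is a nonconstant step function whose jumps lie in $\pi\mathbb Q$, then
the graphs of $|u|^2$ and $|u|$ have upper Minkowski dimension $\frac32$.}
\medskip

The original proof uses Weyl's bound near rationals, the Khinchin--L\'evy theorem,
interpolation of Besov spaces, and a theorem of Deliu and Jawerth \cite{dj}. The
later treatments \cite{etbook,es} follow the same scheme. Part ii) requires in
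addition an exact evaluation of Fourier coefficients and an equidistribution
theorem. Recently Ataei \cite{ataei} extended the result on the density to real
data of bounded variation with a jump, by means of Wiener's theorem and a variance
estimate.

We use none of these results. For the upper bound we square the Weyl sum and
integrate in $t$. For the lower bound we average one Fourier coefficient over the
set of times at which the claim fails. This also gives the bounds in i) for the
density, for all data allowed in i).

The second part of \cite{cet} is about the vortex filament equation
$\gamma_t=\gamma_x\times\gamma_{xx}$. The unit tangent $u=\gamma_x$ solves the
Schr\"odinger map equation (SM)
\begin{equation}\label{sm}
u_t=u\times u_{xx}=(u\times u_x)_x,\qquad u:\T\times\R\to S^2 .
\end{equation}
Hasimoto's transformation \cite{hasi} relates it to the cubic Schr\"odinger
equation (NLS)
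\begin{equation}\label{nls}
iq_t+q_{xx}+\tfrac12|q|^2q=0 .
\end{equation}
The formulation by parallel frames was developed by Chang, Shatah and Uhlenbeck
\cite{csu} and by Nahmod, Shatah, Vega and Zeng \cite{nsvz}. Its matrix form goes
back to Zakharov and Takhtajan \cite{zt}. For the theory in $H^2(\T)$ see
\cite{rrs} and the survey in \cite{js}. Below $H^2$ one has

\medskip\noindent
{\bf Theorem B.} \cite[Theorem 4.1]{cet}
{\it For $s>\frac32$, equation \eqref{sm} is globally well-posed for mean zero,
identity holonomy data in $H^s(\T)$. In a parallel frame $\{e,u\times e\}$ of
class $H^s$ one has $u_x=q_1e+q_2\,u\times e$, where $q=q_1+iq_2$ solves NLS in
$H^{s-1}$. The frame is unique up to a rotation, and $q$ up to a modulation.}
\medskip

Bourgain's theorem \cite{bourgain} controls $q$, so the issue is to show that the
frames $F,G\in SO(3)$ are close when their coordinates $q,r$ are close. The
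equation for $F-G$ contains the product of $F-G$ with $q_x$. In \cite{cet} it is
handled by an energy estimate in $H^{s-2}$, coupled with estimates in $H^{s-1}$ and
$H^s$ and with an equation for the mean of the frame. Parallel transport is
estimated separately in local coordinates.

We work with the quotient $FG^{-1}$ instead. Its space derivative has size $|q-r|$.
Its time derivative is a space derivative plus a term of size $(|q|+|r|)|q-r|$.
Integrating over $\T$ bounds $F-G$ at once, using only $L^2$ norms of the
coordinates; see Proposition~\ref{key}. Existence and Lipschitz dependence follow
for all $s\geq1$, whereas \cite{cet} obtains weak solutions for
$1\leq s\leq\frac32$. This already gives Theorem B as it is proved in \cite{cet},
where uniqueness refers to limits of smooth solutions. We add a short argument for
uniqueness among all $C^0_tH^s_x$ solutions when $s>\frac32$.

The quotient of two frames is the classical device for showing that curvature and
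torsion determine a curve. The underlying skew symmetry is used in \cite{nsvz,cet}
for two frames with the \emph{same} coordinate, and an integration by parts like
ours is used in \cite{cet} for the mean of the frame. The closest later work that
we know is by Banica, Luc\`a, Tzvetkov and Vega \cite{bltv}. They extend the
Hasimoto solution map continuously to a class of infinite filaments with
$q\in H^\sigma_{\rm loc}(\R)$, $\sigma>0$.

Bourgain's theorem, on which \cite{cet} also relies, is the only result beyond
textbook analysis that we use. We do not revisit the further results of \cite{cet}
on higher order dispersion and on the graphs of solutions of NLS and KdV.

\section{Notation}

We write $A\les B$ for $A\leq CB$, and $A\approx B$ if also $B\les A$. Let
$\T=\R/2\pi\Z$, $\la k\ra=1+|k|$, and
$$
f_k=\widehat f(k)=\frac1{2\pi}\int_\T f(x)e^{-ikx}dx,\qquad P_0f=\widehat f(0),
\qquad \|f\|_{H^s}^2=\sum_k\la k\ra^{2s}|\widehat f(k)|^2 .
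$$
Dimension always means upper Minkowski dimension, that is,
$\limsup_{\delta\to0}\log\mathcal N(\delta)/\log\frac1\delta$, where
$\mathcal N(\delta)$ is the least number of $\delta$-balls covering the set.

For a matrix, $|\cdot|$ is the operator norm. We identify $z=z_1+iz_2\in\C$ with
$(0,z_1,z_2)^T\in\R^3$ and put
$$
A(z)=\begin{pmatrix}0&-z_1&-z_2\\ z_1&0&0\\ z_2&0&0\end{pmatrix},\qquad
J=\begin{pmatrix}0&0&0\\0&0&-1\\0&1&0\end{pmatrix}.
$$
Every skew symmetric $3\times3$ matrix is uniquely of the form $A(z)+bJ$ with
$b\in\R$. We have $|A(z)|=|z|$, $Jz=iz$, $A(z)(iz)=0$, and
\begin{equation}\label{comm}
[J,A(z)]=A(iz),\qquad [A(z),A(w)]=\Im(\bar zw)\,J .
\end{equation}

\section{Fractal solutions of the linear Schr\"odinger equation on $\T$}

The next theorem contains both parts of Theorem A. Indeed, a nonconstant step
function is discontinuous, so it satisfies the hypothesis with $r_0=\frac12$.

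\begin{theorem}\label{fractal}
Let $g:\T\to\C$ have bounded variation and let $u=e^{it\partial_{xx}}g$. For
almost every $t$ we have $u(\cdot,t)\in C^\alpha$ for all $\alpha<\frac12$. Suppose
also that $r_0\in[\frac12,\frac34)$ and that $g\notin H^r$ for all $r>r_0$. Then
for almost every $t$ the graph of each of $\Re u$, $\Im u$, $|u|^2$, $|u|$ has
dimension in $[\frac52-2r_0,\frac32]$.
\end{theorem}

We need two lemmas. The first replaces the use of \cite{dj} by the standard count
of boxes through oscillations, cf.\ \cite[Chapter 11]{falconer} and \cite{ataei}.

\begin{lemma}\label{dim}
Let $f\in C^\alpha(\T)$ be real valued, $0<\alpha<1$, and let $D$ be the dimension
of its graph. Then $D\leq2-\alpha$. If $f\notin H^r$, then $D\geq2+\alpha-2r$.
\end{lemma}

\begin{proof}
Cut $\T$ into $m$ closed arcs of length $\delta=2\pi/m$, and let
$\omega_j\les\delta^\alpha$ be the oscillation of $f$ on the $j$th arc. Since $f$
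is continuous, $\mathcal N(\delta)\approx\sum_j(1+\omega_j/\delta)$. Hence
$D\leq2-\alpha$, and $\sum_j\omega_j\les\delta^{1-D'}$ for any $D'>D$. By
Plancherel,
$$
\sum_{m/4\leq|k|\leq m/2}|f_k|^2\les\int_\T|f(x+\delta)-f(x)|^2dx
\les\delta\sum_j\omega_j^2\les\delta^{2+\alpha-D'} .
$$
Summing over dyadic $m$ shows that $f\in H^r$ whenever $2r<2+\alpha-D'$.
\end{proof}

In the second lemma we average over a set of positive measure, as in the
Cantor--Lebesgue theorem and in the theory of lacunary series \cite{zygmund}. For
the density we use the fact, also exploited in \cite{ataei}, that the time
frequencies within one Fourier coefficient are distinct.

\begin{lemma}\label{rough}
Let $r>0$, $g\in L^2\setminus H^r$, and $u=e^{it\partial_{xx}}g$. For almost every
$t$, none of $\Re u$, $\Im u$, $|u|^2$ belongs to $H^r$.
\end{lemma}

\begin{proof}
Suppose that the claim fails for one of these functions, $f$. Then
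$\|f(\cdot,t)\|_{H^r}$ is bounded on a set $E\subset[0,2\pi]$ of positive measure.
Put
$$
\beta_k=\frac1{|E|}\int_E|f_k(t)|\,dt,\qquad
\mu(j)=\frac1{|E|}\int_Ee^{-ijt}dt,\qquad
\delta_K^2=\sum_{|j|\geq K}|\mu(j)|^2 .
$$
Then $\sum\la k\ra^{2r}\beta_k^2<\infty$ by Cauchy--Schwarz, and $\delta_K\to0$ by
Bessel's inequality. We show that $g\in H^r$, which is a contradiction.

Let $f=\Re u$. We average $2e^{ik^2t}f_k(t)=g_k+e^{2ik^2t}\,\overline{g_{-k}}$ over
$E$ and get $|g_k|\leq2\beta_k+\frac12|g_{-k}|$ for large $|k|$. Adding the same
inequality for $-k$ gives $|g_k|+|g_{-k}|\leq4(\beta_k+\beta_{-k})$, so
$g\in H^r$. For $\Im u$, replace $g$ by $-ig$.

Let $f=|u|^2$, and fix $m$ with $g_m\neq0$. We average the absolutely convergent
series
$$
e^{i(k^2+2mk)t}f_k(t)=\sum_ng_{n+k}\,\overline{g_n}\,e^{-2i(n-m)kt}
$$
over $E$ and apply Cauchy--Schwarz to the terms $n\neq m$. For $|k|\geq K\geq1$
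this gives
\begin{equation}\label{dens}
|g_m|\,|g_{m+k}|\leq\beta_k+\delta_K\Big(\sum_n|g_{n+k}|^2|g_n|^2\Big)^{1/2}.
\end{equation}
Let $w_k=\min(\la k\ra,L)^{2r}$ and $X_L=\sum_kw_k|g_k|^2<\infty$. Uniformly in
$L\geq1$ we have $w_{m+k}\les w_k\les w_{n+k}+w_n$. We square \eqref{dens},
multiply by $w_{m+k}$ and sum in $k$:
$$
X_L\leq C_K+C\delta_K^2\sum_{k,n}(w_{n+k}+w_n)|g_{n+k}|^2|g_n|^2
=C_K+C'\delta_K^2X_L .
$$
Here $C_K$ accounts for the $\beta_k$ and for the terms $|k|<K$. No constant
depends on $L$, and $C'$ does not depend on $K$. Choose $K$ with
$C'\delta_K^2\leq\frac12$. Then $X_L\leq2C_K$ for all $L$, so $g\in H^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fractal}]
For $N=1,2,4,\dots$ let $u_N$ be the part of $u$ with frequencies $N\leq|n|<2N$.
As in \cite{osk,rod,cet}, we write it as a convolution with the finite measure
$dg$:
$$
u_N(x,t)=\frac1{2\pi i}\int_\T\big[S_N(x-y,t)-S_N(y-x,t)\big]dg(y),\qquad
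S_N(x,t)=\sum_{n=N}^{2N-1}\frac{e^{inx-in^2t}}n .
$$
Following Weyl, we expand $|S_N|^2$ and group the terms by the difference $h$ of
the two indices:
$$
\sup_x|S_N|^2\leq\frac1N+2\sum_{h=1}^{N-1}
\Big|\sum_{n=N}^{2N-1-h}\frac{e^{-2inht}}{n(n+h)}\Big|
\leq\frac1N+\frac2{N^2}\sum_{h=1}^{N-1}\min\Big(N,\frac1{|\sin ht|}\Big).
$$
The last step is Abel's inequality for a geometric sum with decreasing weights.
The integral of each minimum over $[0,2\pi]$ is independent of $h$ and is
$\les\log2N$. Therefore $\|u_N\|_{L^2_tL^\infty_x(\T^2)}^2\les N^{-1}\log2N$.
Bernstein's inequality gives
$\|u_N\|_{C^\alpha_x}\les N^\alpha\|u_N\|_{L^\infty_x}$, and so
$$
\sum_N\|u_N\|_{L^2_tC^\alpha_x(\T^2)}<\infty,\qquad 0<\alpha<\tfrac12 .
$$
Since $u$ is $2\pi$-periodic in $t$, the first claim follows by taking a sequence
$\alpha\uparrow\frac12$.

Thus for almost every $t$ all four functions lie in $C^\alpha$ for every
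$\alpha<\frac12$. Lemma~\ref{rough}, applied to a sequence $r\downarrow r_0$, shows
that for almost every $t$ none of $\Re u$, $\Im u$, $|u|^2$ lies in any $H^r$ with
$r>r_0$. The same is true of $|u|$, because these spaces are algebras.
Lemma~\ref{dim} finishes the proof.
\end{proof}

\section{Solutions of the periodic Schr\"odinger map equation}

A \emph{frame} of $u:\T\to S^2$ is a map $F=(u,e,u\times e):\T\to SO(3)$, written
by columns. Since $F^TF_x$ is skew symmetric, we have $F_x=F(A(q)+bJ)$, where
$$
u_x=Fq=q_1\,e+q_2\,u\times e,\qquad b=e_x\cdot(u\times e).
$$
We call $q$ the \emph{coordinate} of the frame. The frame is \emph{parallel} if
$b=0$. Checking each column, this is the same as
\begin{equation}\label{par}
F_x=(u_xu^T-uu_x^T)F .
\end{equation}
If $F$ is parallel, then the parallel frames of $u$ are the rotations
$Fe^{\theta J}$, $\theta\in\R$, and their coordinates are $e^{-i\theta}q$.

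A smooth map has \emph{identity holonomy} exactly when it has a periodic parallel
frame. Following \cite{cet}, we define the set $\mathcal M^s$ of identity holonomy
maps in $H^s$ as the closure in $H^s$ of the smooth ones.

The next theorem contains Theorem B. The mean of $u$ is conserved by \eqref{sm},
and we do not need it to vanish.

\begin{theorem}\label{main}
Let $s\geq1$. To each $u_0\in\mathcal M^s$ there corresponds a solution
$u\in C(\R;\mathcal M^s)$ of \eqref{sm} with data $u_0$, so that the following
hold.\\
i) For each $T$, the map $u_0\mapsto u\in C([-T,T];H^s)$ is Lipschitz on bounded
subsets of $\mathcal M^s$. Smooth identity holonomy data give smooth solutions.\\
ii) $u$ has a parallel frame $F\in C(\R;H^s)$ whose coordinate
$q\in C(\R;H^{s-1})$ solves \eqref{nls}. In particular $|u_x|=|q|$. Except in the
trivial case of constant $u_0$, where $q=0$ and $F$ is constant, every such pair
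is $(Fe^{\theta J},e^{-i\theta}q)$ with $\theta$ constant.\\
iii) If $s>\frac32$, then on any interval $I\ni0$, $u$ is the only solution in
$C(I;H^s)$ with data $u_0$.
\end{theorem}

For $1\leq s\leq\frac32$ we claim uniqueness only as the continuous extension of
the flow on smooth identity holonomy maps. We use the NLS theory in the following
form.

\begin{theorem}[\cite{bourgain}, see also \cite{etbook}]\label{bour}
Equation \eqref{nls} has a global flow $q_0\mapsto q$ on $L^2(\T)$, which conserves
the $L^2$ norm, and $q\in L^4_{\rm loc}(\T\times\R)$. For all $\sigma\geq0$ and
$T>0$ this flow is Lipschitz from bounded subsets of $H^\sigma$ to
$C([-T,T];H^\sigma)$. In particular, smooth data give smooth solutions.
\end{theorem}

We first recall the frame system of \cite{csu,nsvz}. For a smooth time dependent
frame of $u$, write
\begin{equation}\label{gen}
F_x=FM,\quad F_t=FP,\qquad M=A(q)+bJ,\quad P=A(p)+aJ .
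\end{equation}
Then $u_t=Fp$ and $(u\times u_x)_x=(F(iq))_x=F(iq_x-bq)$. So $u$ solves \eqref{sm}
if and only if $p=iq_x-bq$. For this $p$ we have
$\Im(\bar qp)=\frac12(|q|^2)_x$, and \eqref{comm} gives
\begin{equation}\label{zc}
M_t-P_x-[M,P]=A\big(q_t+iaq-p_x-ibp\big)
+\big(b_t-(a+\tfrac12|q|^2)_x\big)J .
\end{equation}
The equality $F_{xt}=F_{tx}$ says that the left side vanishes. When $b=0$ and
$a=-\frac12|q|^2$, the right side vanishes if and only if $q$ solves \eqref{nls},
and \eqref{gen} becomes
\begin{equation}\label{sys}
F_x=FA(q),\qquad F_t=FB(q),\qquad B(q):=A(iq_x)-\tfrac12|q|^2J .
\end{equation}

We compare frames through their quotient. Let $F,G:\T\to SO(3)$ satisfy $F_x=FM$
and $G_x=GN$, and put $W=FG^T$. Then $W_x=F(M-N)G^T$, because $N$ is skew
symmetric. Hence
\begin{equation}\label{osc}
|F-G|=|W-I|,\qquad |W(x)-W(y)|\leq\|M-N\|_{L^1}\quad\text{for all }x,y .
\end{equation}
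The following estimate is the main point of the proof.

\begin{proposition}\label{key}
Let $(F,q)$ and $(G,r)$ be smooth solutions of \eqref{sys} on $\T\times\R$, with
$F,G\in SO(3)$. Then for $|t|\leq T$,
\begin{multline*}
\|F(t)-G(t)\|_{L^\infty}\leq\|F(0)-G(0)\|_{L^\infty}+\|q(t)-r(t)\|_{L^1}\\
+\int_{-T}^T\int_\T(|q|+|r|)\,|q-r|\,dx\,d\tau .
\end{multline*}
\end{proposition}

\begin{proof}
Let $W=FG^T$ and $d=q-r$. By \eqref{sys},
\begin{align*}
W_t&=F\big[A(id_x)-\tfrac12(|q|^2-|r|^2)J\big]G^T\\
&=\big(FA(id)G^T\big)_x
+F\big[A(id)A(r)-A(q)A(id)-\tfrac12(|q|^2-|r|^2)J\big]G^T .
\end{align*}
The first term has mean zero on $\T$, and the second has norm at most
$\frac32(|q|+|r|)|d|$. So $|P_0W(t)-P_0W(0)|$ is at most the double integral. By
\eqref{osc} we also have $|P_0W(0)-I|\leq\|F(0)-G(0)\|_{L^\infty}$ and
$|W(x,t)-P_0W(t)|\leq\|d(t)\|_{L^1}$. Adding the three bounds proves the claim.
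\end{proof}

To pass from $L^\infty$ to $H^s$ we use a routine lemma, proved in the appendix.

\begin{lemma}\label{reg}
Let $s\geq1$. Let $F,G:\T\to SO(3)$ be smooth, with $F_x=FM$, $G_x=GN$ and
$\|M\|_{H^{s-1}},\|N\|_{H^{s-1}}\leq R$. Then, with constants depending on $s$ and
$R$,
$$
\|F\|_{H^s}\les1,\qquad
\|F-G\|_{H^s}\les\|F-G\|_{L^\infty}+\|M-N\|_{H^{s-1}} .
$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}, i) and ii)]
Let $u_0$ be smooth, with a parallel frame $F_0$ and coordinate $q_0$. Let $q$
solve \eqref{nls} with data $q_0$. For each $x$, solve the linear ODE $F_t=FB(q)$
with data $F_0(x)$. Then $F$ is global, smooth and periodic. It takes values in
$SO(3)$ because $B(q)$ is skew symmetric. By \eqref{zc}, $Y=F_x-FA(q)$ satisfies
$$
Y_t=YB(q)-F\big(A(q)_t-B(q)_x-[A(q),B(q)]\big)=YB(q),\qquad Y|_{t=0}=0 .
$$
So $Y=0$. Thus \eqref{sys} holds, and the first column $u$ of $F$ solves \eqref{sm}
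and has identity holonomy at all times. Replacing $F_0$ by $F_0e^{\theta J}$
replaces $(F,q)$ by $(Fe^{\theta J},e^{-i\theta}q)$, so $u$ depends only on $u_0$.

Let $(v,G,r)$ be built in the same way from $v_0$ and $G_0$, and put
$$
\eta=\|u_0-v_0\|_{H^s}+|F_0(0)-G_0(0)| .
$$
Constants may now depend on $s$, $T$ and a bound for $\|u_0\|_{H^s}$ and
$\|v_0\|_{H^s}$. By \eqref{par}, we can apply \eqref{osc} and Lemma~\ref{reg} to
$F_0^T$ and $G_0^T$, with $M=u_0(u_0')^T-u_0'u_0^T$ and the analogous $N$. Since
$q_0=F_0^Tu_0'$ and $r_0=G_0^Tv_0'$, the product estimate \eqref{prod} gives
$$
\|q_0\|_{H^{s-1}}+\|r_0\|_{H^{s-1}}\les1,\qquad
\|F_0-G_0\|_{H^s}+\|q_0-r_0\|_{H^{s-1}}\les\eta .
$$
We now apply Theorem~\ref{bour}, Proposition~\ref{key} and Lemma~\ref{reg}, in this
order, and obtain
\begin{equation}\label{lip}
\sup_{|t|\leq T}\big(\|q-r\|_{H^{s-1}}+\|F-G\|_{H^s}\big)\les\eta .
\end{equation}

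We may choose $G_0(0)=QF_0(0)$, where $Q$ is a rotation of least angle taking
$u_0(0)$ to $v_0(0)$. Then $|Q-I|=|u_0(0)-v_0(0)|$, so
$\eta\les\|u_0-v_0\|_{H^s}$. Hence $u_0\mapsto u$ is Lipschitz on bounded sets, and
it extends uniquely to $\mathcal M^s$. The equation $u_t=(u\times u_x)_x$ passes to
the limit. This proves i).

Given $u_0\in\mathcal M^s$, take smooth identity holonomy data converging to it.
Along a subsequence their initial frames converge at $x=0$. By \eqref{lip} the
pairs $(F,q)$ then converge in $C([-T,T];H^s\times H^{s-1})$ for every $T$, and the
limit is the pair in ii). Any other parallel frame of $u$ is $Fe^{\theta(t)J}$,
with coordinate $\lambda(t)q$, where $\lambda=e^{-i\theta}$. Suppose that
$\lambda q$ also solves \eqref{nls}. Then the Fourier coefficients of $q$ and
$\lambda q$ are absolutely continuous in $t$, and comparing their equations gives
$\lambda'=0$ near any time at which $q(t)\neq0$. For nonconstant $u_0$ this is
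every time, by conservation of the $L^2$ norm.
\end{proof}

It remains to prove the stronger uniqueness statement iii). We show that the usual
choice of gauge \cite{csu,nsvz} is available for any solution in $C^0_tH^s_x$.

\begin{proof}[Proof of Theorem~\ref{main}, iii)]
We may assume $\frac32<s\leq2$. On a compact time interval let
$Z=C^0_tH^s_x\cap C^1_tH^{s-2}_x$. Smooth functions are dense in $Z$, and
$H^{s-1}$ is an algebra which acts on $H^{s-2}$ by multiplication (see the
appendix). So $Z$ is closed under products and smooth compositions, with the usual
rules of differentiation. For the same reason, \eqref{zc} and the vanishing of its
left side hold in the sense of distributions for any frame in $Z$ of a solution.
Our frame $F$ satisfies \eqref{sys} by passage to the limit, so $F\in Z$.

Let $v\in C(I;H^s)$ be a solution with $v(t_0)=u(t_0)$. By continuity it is enough
to show that $v=u$ for $t$ near $t_0$. We have $v\in Z$ by \eqref{sm}. For $t$ near
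$t_0$, project $e$ onto $v^\perp$ and normalize. This gives a frame $G\in Z$ of $v$
with $G(t_0)=F(t_0)$. Write $G_x=G(A(r)+bJ)$ and $G_t=G(A(p)+aJ)$, and put
$$
\theta=-\int_{t_0}^t\big(a+\tfrac12|r|^2\big)\,d\tau\in C^1_tH^{s-2}_x .
$$
Since $b(t_0)=0$, the $J$ component of \eqref{zc} gives
$\theta_x=-b\in C^0_tH^{s-1}_x$. So $\theta\in Z$. Replacing $G$ by $Ge^{\theta J}$
changes $(r,b,a)$ to $(e^{-i\theta}r,\,b+\theta_x,\,a+\theta_t)$. We may therefore
assume that $b=0$ and $a=-\frac12|r|^2$. Then $(G,r)$ satisfies \eqref{sys}, and by
\eqref{zc}, $r\in C^0_tH^{s-1}_x$ solves \eqref{nls} with $r(t_0)=q(t_0)$. As
$H^{s-1}$ is an algebra, Duhamel's formula and Gronwall's inequality give $r=q$.
Hence $(FG^T)_t=0$, so $G=F$ and $v=u$.
\end{proof}

\section{Appendix}

We used two standard facts about products. The first is
\begin{equation}\label{prod}
\|fg\|_{H^\sigma}\les\|f\|_{H^{\max(1,\sigma)}}\|g\|_{H^\sigma},\qquad\sigma\geq0 .
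\end{equation}
For $\sigma\geq1$ this is the algebra property, for $\sigma=0$ it follows from
$H^1\subset L^\infty$, and the remaining cases follow by interpolation. The second
was needed only for part iii) of Theorem~\ref{main}. If $\frac32<s\leq2$, then
multiplication by $f\in H^{s-1}$ is bounded on $L^2$ and on $H^{s-1}$, with norm
$\les\|f\|_{H^{s-1}}$. The same bound holds on $H^{2-s}$ by interpolation, and on
$H^{s-2}$ by duality.

\begin{proof}[Proof of Lemma~\ref{reg}]
We have $F_x=FM$, $G_x=GN$ and $(F-G)_x=(F-G)M+G(M-N)$. Since $|F|=|G|=1$, taking
$L^2$ norms gives the case $s=1$. For $s>1$ we take $H^{s-1}$ norms and use
\eqref{prod}. This reduces the claim for $s$ to the claim for $\max(1,s-1)$, and
the lemma follows by induction.
\end{proof}

\end{document}
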